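\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbf{X}}\newcommand{\Y}{\mathbf{Y}}\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}\newcommand{\B}{\mathbf{B}}\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}\newcommand{\K}{\mathbf{K}}\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}\newcommand{\R}{\mathbf{R}}\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}\newcommand{\V}{\mathbf{V}}\newcommand{\W}{\mathbf{W}}
\newcommand{\Lb}{\mathbf{L}}\newcommand{\Sb}{\mathbf{S}}\newcommand{\Ob}{\mathbf{O}}
\newcommand{\Eb}{\mathbf{E}}\newcommand{\x}{\mathbf{x}}
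\newcommand{\D}{\mathcal{D}}\newcommand{\G}{\mathcal{G}}\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}\newcommand{\ZZ}{\mathcal{Z}}
\DeclareMathOperator{\an}{an}\DeclareMathOperator{\de}{de}\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}\DeclareMathOperator{\dis}{dis}\DeclareMathOperator{\mb}{mb}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\avar}{a.var}

\title{A Complete Characterisation of Efficient Adjustment\\ in Causal Graphs with Hidden Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When all variables in a causal graph are measured, the parents of the outcome in the forbidden projection form an adjustment set of minimal asymptotic variance. With hidden variables an optimal set need not exist, and for non-parametric estimators it has been open to say when it does. We settle this question, for arbitrary sets of treatments and outcomes, by three results. First, we give a necessary and sufficient d-separation criterion for one valid adjustment set to be at least as efficient as another under every distribution. The criterion is the same for least squares and for non-parametric estimators, and whenever it fails the variance ratio is unbounded. Second, we describe all adjustment sets that cannot be improved. One of them can be computed in linear time and is optimal whenever any set is. It is optimal exactly when no bi-directed path from an outcome leaves it while fitting inside a valid adjustment set. Third, we show that deciding whether an optimal set exists is coNP-complete, but takes linear time for any fixed number of hidden variables.
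\end{abstract}

\section{Introduction}

A causal graph usually admits many valid adjustment sets for the total effect of treatments $\X$ on outcomes $\Y$, and the resulting estimators can have very different variances. For linear models, \citet{HPM} (HPM22) gave a sufficient graphical criterion for comparing two such sets, and constructed a set, the $\Ob$-set, that is optimal whatever the parameters. \citet{RS} (RS20) carried both results over to non-parametric estimators. \citet{WHMD} (WHMD20) showed that the $\Ob$-set consists of the parents of $\Y$ in the \emph{forbidden projection}, the graph obtained by marginalising over the mediators and their descendants. The optimality of this set requires all variables to be measured.

With hidden variables, the best set may depend on the distribution (HPM22). Both RS20 and WHMD20 therefore ask for a characterisation of the graphs that have an optimal set. There are two main advances. For a single treatment and outcome, \citet{SSR} (SSR22) proved that an optimal set exists if every measured covariate is an ancestor of the treatment, the outcome or a variable used to assign treatment. \citet{Runge}, also for a single treatment and outcome, gave necessary and sufficient conditions for the existence of a set that maximises an information-theoretic score. He verified that this score orders the variances of least squares estimators in Gaussian linear models, and left other estimators open. As \citet[Section~10]{Okubo} points out, his characterisation does not by itself apply to the non-parametric variance. One obstacle is that the comparison criterion of HPM22 and RS20 is not necessary, even for comparing an optimal set with a competitor. Runge's conditions also range over all collider paths of a certain type, so they leave open whether optimality can be checked efficiently.

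In this paper we resolve these questions for sets $\X$ and $\Y$ and arbitrary hidden variables. After fixing the setting (Section~\ref{sec:setting}), we first give a sound and complete criterion for comparing two adjustment sets, which holds in both the linear and the non-parametric model (Section~\ref{sec:compare}). Second, we extend the construction of WHMD20 so that it yields all sets that cannot be improved, and deduce a necessary and sufficient condition for an optimal set to exist (Section~\ref{sec:optimal}). Third, we determine the computational complexity of this condition (Section~\ref{sec:complexity}). The results extend to Markov equivalence classes (Appendix~\ref{app:classes}).

\section{Adjustment with Hidden Variables}
\label{sec:setting}

We collect here the main definitions and the one variance comparison that we take from the literature. Standard graphical notions are in Appendix~\ref{app:terms}.

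\textbf{Measured and forbidden nodes.} Let $\D=(\V,\Eb)$ be a causal directed acyclic graph (DAG), and let $\X$ and $\Y$ be disjoint non-empty node sets with $\Y\subseteq\de(\X,\D)$. The measured covariates form a set $\N\subseteq\V\setminus(\X\cup\Y)$. All nodes outside $\X\cup\Y\cup\N$ are \emph{hidden}. A directed path from $\X$ to $\Y$ is a \emph{proper causal path} if only its first node is in $\X$. Let $\F$ be the set of descendants of the nodes outside $\X$ on such paths, so that $\Y\subseteq\F$. The nodes in $\X\cup\F$ are \emph{forbidden}. We write $\C=\N\setminus\F$. We also fix a set $\Lb\subseteq\C$, possibly empty, of covariates that must be adjusted for.

\textbf{Valid adjustment sets.} A set $\Z$ is \emph{valid} if $f(\mathbf y\mid do(\x))=\int f(\mathbf y\mid\x,\mathbf z)f(\mathbf z)\,d\mathbf z$ for every distribution compatible with $\D$. Let $\D'$ be the \emph{proper back-door graph}, obtained from $\D$ by deleting the first edge of every proper causal path. A set $\Z\subseteq\N$ is valid if and only if
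\begin{equation}\label{eq:valid}
\Z\subseteq\C\quad\text{and}\quad\X\perp_{\D'}\Y\mid\Z
\end{equation}
\citep{Shpitser,Perkovic,Zander}. Let $\ZZ$ be the family of valid sets $\Z$ with $\Lb\subseteq\Z\subseteq\N$. We assume throughout that $\ZZ$ is non-empty. This implies $\X\cap\F=\emptyset$ \citep[Corollary~27]{Perkovic}.

\textbf{Causal linear models.} Here each node, hidden or not, is a linear function of its parents plus an error. The errors are independent and centred, with finite positive variances. For valid $\Z$, the least squares estimator of the effect of $X_i\in\X$ on $Y\in\Y$ has asymptotic variance
\begin{equation}\label{eq:lin}
\avar(\hat\beta_{yx_i.\x_{-i}\mathbf z})=\sigma_{yy.\x\mathbf z}\big/\sigma_{x_ix_i.\x_{-i}\mathbf z},
\end{equation}
where $\sigma$ denotes partial variance and $\X_{-i}=\X\setminus\{X_i\}$ (HPM22, Proposition~3.1; we use the numbering of the arXiv version).

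\textbf{Non-parametric models.} Here each $X_i$ takes values in a fixed finite set $\mathcal X_i$ with at least two elements. We allow every distribution compatible with $\D$ under which the outcomes have finite variance and $P(\X=\x\mid\C)$ is bounded away from zero for all $\x$. Put $\pi_{\x}(\Z)=P(\X=\x\mid\Z)$ and $b_{\x}(\Z)=\E(Y\mid\X=\x,\Z)$. For $\x\ne\x'$, the regular asymptotically linear non-parametric estimators of $\E(Y\mid do(\x))-\E(Y\mid do(\x'))$ that adjust for $\Z$ share the asymptotic variance
\begin{equation}\label{eq:np}
\avar(\hat\Delta_{y\x\x'.\mathbf z})=\E\left[\frac{\Var(Y\mid\X=\x,\Z)}{\pi_{\x}(\Z)}+\frac{\Var(Y\mid\X=\x',\Z)}{\pi_{\x'}(\Z)}\right]+\Var\big(b_{\x}(\Z)-b_{\x'}(\Z)\big),
\end{equation}
see RS20.

\begin{definition}[Dominance]
Let $\Z_1,\Z_2\in\ZZ$. We say that $\Z_1$ \emph{dominates} $\Z_2$ \emph{in the linear model} if \eqref{eq:lin} is no larger for $\Z_1$ than for $\Z_2$, for all $X_i\in\X$, all $Y\in\Y$ and all linear models compatible with $\D$. Dominance \emph{in the non-parametric model} is defined likewise from \eqref{eq:np}, for all $Y\in\Y$, all $\x\ne\x'$ and all non-parametric models.
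\end{definition}

We write $\A\perp\B\mid\Z$ as shorthand for $(\A\setminus\Z)\perp(\B\setminus\Z)\mid\Z$. The known sufficient criterion then reads as follows.

\begin{proposition}[HPM22, Theorem 3.4; RS20, Theorem 1]\label{prop:known}
Let $\Z_1,\Z_2\in\ZZ$ and $Y\in\Y$, and suppose that
\begin{equation}\label{eq:hpm}
\X\perp_{\D}\Z_1\mid\Z_2\quad\text{and}\quad Y\perp_{\D}\Z_2\mid\X\cup\Z_1 .
\end{equation}
Then, for the outcome $Y$, the variances \eqref{eq:lin} and \eqref{eq:np} are no larger for $\Z_1$ than for $\Z_2$, in every linear and every non-parametric model, respectively.
\end{proposition}

\section{A Complete Criterion for Comparing Adjustment Sets}
\label{sec:compare}

Condition \eqref{eq:hpm} is not necessary. Consider Figure~\ref{fig:ex}(a), which is modelled on Example~D of \citet{Runge}. The set $\{V_2\}$ dominates $\emptyset$, and $\emptyset$ dominates $\{V_1\}$, both by \eqref{eq:hpm}. Yet the pair $(\{V_2\},\{V_1\})$ violates \eqref{eq:hpm}, because conditioning on $V_2$ connects $V_1$ to $Y$.

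\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=latex,thick]
\node at (-0.8,1.3) {(a)};
\node (X) at (0,0) {$X$}; \node (Y) at (4,0) {$Y$};
\node (A) at (1,1.3) {$V_1$}; \node (B) at (3,1.3) {$V_2$};
\draw[->] (X)--(Y); \draw[<->] (X)--(A); \draw[<->] (A)--(B); \draw[<->] (B)--(Y);
\begin{scope}[xshift=7cm]
\node at (-0.8,1.3) {(b)};
\node (X2) at (0,0) {$X$}; \node (Y2) at (4,0) {$Y$};
\node (A2) at (1,1.3) {$V_1$}; \node (B2) at (3,1.3) {$V_2$};
\draw[->] (X2)--(Y2); \draw[->] (A2)--(X2); \draw[->] (A2)--(B2); \draw[<->] (B2)--(Y2);
\end{scope}
\end{tikzpicture}
\caption{Each bi-directed edge stands for a hidden common parent. In (a), the valid sets are $\emptyset$, $\{V_1\}$ and $\{V_2\}$. In (b), they are $\emptyset$, $\{V_1\}$ and $\{V_1,V_2\}$.}
\label{fig:ex}
\end{figure}

The remedy is to let each separation in \eqref{eq:hpm} be achieved by a \emph{subset} of the other adjustment set. Our first theorem says that nothing more is needed. It is proved in Appendix~\ref{app:compare}.

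\begin{theorem}\label{thm:compare}
For $\Z_1,\Z_2\in\ZZ$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Z_1$ dominates $\Z_2$ in the linear model.
\item[(b)] $\Z_1$ dominates $\Z_2$ in the non-parametric model.
\item[(c)] There are a set $\B\subseteq\Z_2$ and, for every $Y\in\Y$, a set $\A_Y\subseteq\Z_1$ such that
\[\X\perp_{\D}\Z_1\mid\B\quad\text{and}\quad Y\perp_{\D}\Z_2\mid\X\cup\A_Y .\]
\item[(d)] For every $Y\in\Y$ there is a set $\M\in\ZZ$ with $\M\subseteq\Z_1\cup\Z_2$ such that both $(\Z_1,\M)$ and $(\M,\Z_2)$ satisfy \eqref{eq:hpm}.
\end{enumerate}
If (c) holds, it holds with $\B=\Z_2\cap\an(\X\cup\Z_1,\D)$ and $\A_Y=\Z_1\cap\an(\X\cup\{Y\}\cup\Z_2,\D)$.

If (c) fails, then for some $Y\in\Y$ the ratio of the asymptotic variance for $\Z_1$ to that for $\Z_2$ is unbounded. This is so over Gaussian linear models for some $X_i\in\X$, and over non-parametric models for any prescribed pair $\x\neq\x'$.
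\end{theorem}

From now on we speak of dominance without naming the model. By (d), every comparison that the graph permits follows from two applications of Proposition~\ref{prop:known}. By the last statement, there is no approximate version of dominance: if the graph does not bound a variance ratio by one, it does not bound it at all. The theorem also applies when no variable is hidden, and appears to be new in that case too. Since \eqref{eq:lin} is continuous in the parameters, the linear counterexamples can be perturbed to be faithful to $\D$.

\begin{remark}
For a single treatment and outcome, two other criteria in the literature induce the same order.

(1) SSR22 compare estimators of the value of a treatment policy that depends on non-descendants $\Lb$ of $X$, over all such policies. They show in their Section~5 that Proposition~\ref{prop:known} remains true there, so (d) implies dominance in their sense. Conversely, for a static policy the variance is $\E[\Var(Y\mid X=x,\Z)/\pi_x(\Z)]+\Var(b_x(\Z))$. The two non-parametric constructions in Appendix~\ref{app:compare} make this strictly larger for $\Z_1$ than for $\Z_2$ when (c) fails.

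(2) With $\Lb=\emptyset$, the score of \citet{Runge} is the difference of mutual informations $I(\Z;Y\mid X)-I(\Z;X)$. Under \eqref{eq:hpm} it is at least as large for $\Z_1$ as for $\Z_2$, by the data processing inequality. In a Gaussian model it is a decreasing function of \eqref{eq:lin}. Hence his notion of optimality agrees with the one below.
\end{remark}

\section{Optimal Adjustment via Forbidden Projection}
\label{sec:optimal}

Dominance is reflexive and transitive. Two sets are \emph{equivalent} if each dominates the other. A set in $\ZZ$ is \emph{admissible} if it is equivalent to every set that dominates it, and \emph{optimal} if it dominates every set in $\ZZ$. All proofs for this section are in Appendix~\ref{app:optimal}.

Let $\G$ be the latent projection of $\D'$ onto $\X\cup\Y\cup\C$. In other words, we take the forbidden projection of WHMD20, project over the hidden nodes as well, and delete the directed edges from $\X$ into $\Y$. Bi-directed edges may now join outcomes to covariates. The natural replacement for the parents of $\Y$ is then their Markov blanket in an ancestral subgraph \citep{Richardson}. The point is that this blanket depends on the subgraph.

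\begin{definition}[$\Ob$-sets and $\Ob^+$-sets]\label{def:O}
For $\Sb\subseteq\C$, let $\W(\Sb)=\an(\X\cup\Y\cup\Lb\cup\Sb,\G)$. Let $\dis(\Sb)$ consist of $\Y$ and all nodes joined to $\Y$ by a bi-directed path inside $\W(\Sb)$, and put
\[\mb(\Sb)=\big(\dis(\Sb)\cup\pa(\dis(\Sb),\G)\big)\setminus\Y .\]
We call $\Sb$ \emph{extendable} if it is contained in a member of $\ZZ$. For extendable $\Sb$, define
\[\Ob(\Sb)=\Lb\cup\mb(\Sb),\qquad \Ob^+(\Sb)=\{V\in\C:\ \X\perp_{\D}V\mid\Ob(\Sb)\}.\]
We abbreviate $\Ob^+(\emptyset)$ to $\Ob^+$.
\end{definition}

Thus $\Ob^+(\Sb)$ consists of $\Ob(\Sb)$ and all covariates that carry no further information about the treatments. The set $\Ob(\emptyset)$ is essentially the one used by SSR22, and \citet{Runge} also builds his candidate set from bi-directed paths and their parents. The following test is a form of the ancestral criterion of \citet{Zander}.

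\begin{proposition}\label{prop:extend}
A set $\Sb\subseteq\C$ is extendable if and only if $\mb(\Sb)\cap\X=\emptyset$. In that case $\Ob(\Sb)$ and $\Ob^+(\Sb)$ belong to $\ZZ$.
\end{proposition}

The $\Ob^+$-sets are the only sets that need to be considered, and the graph gives no reason to discard any of them.

\begin{theorem}\label{thm:admissible}
Every $\Z\in\ZZ$ is dominated by $\Ob^+(\Z)$, and $\Ob^+(\Sb)$ is admissible for every extendable $\Sb$. Hence a set is admissible if and only if it is equivalent to some $\Ob^+(\Sb)$.
\end{theorem}

Whether these sets all coincide is decided by the bi-directed paths out of $\Y$.

\begin{definition}[Obstruction]
An \emph{obstruction} is a path $Y\leftrightarrow V_1\leftrightarrow\dots\leftrightarrow V_k$ in $\G$, with $Y\in\Y$ and $V_1,\dots,V_k\in\C$, such that $\{V_1,\dots,V_k\}$ is extendable and $V_k\notin\Ob^+$.
\end{definition}

\begin{theorem}\label{thm:exist}
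The following are equivalent.
\begin{enumerate}
\item[(a)] An optimal adjustment set exists.
\item[(b)] $\Ob^+$ is optimal.
\item[(c)] $\Ob(\Sb)\subseteq\Ob^+$ for every extendable $\Sb$.
\item[(d)] $\G$ has no obstruction.
\end{enumerate}
In that case, the optimal sets are exactly the sets $\Z$ with $\Ob(\Ob^+)\subseteq\Z\subseteq\Ob^+$. Otherwise, every $\Z\in\ZZ$ has a competitor in $\ZZ$ relative to which its asymptotic variance is unbounded, in both models.
\end{theorem}

The earlier sufficient conditions are special cases. If no node is hidden, bi-directed edges in $\G$ can only join outcomes, so there is no obstruction. With $\Lb=\emptyset$ we then have $\Ob(\Sb)=\pa(\Y,\G)\setminus\Y$ for all $\Sb$, and we recover the result of WHMD20 that these parents are optimal. If $\C\subseteq\W(\emptyset)$, then $\Ob(\Sb)$ does not depend on $\Sb$, so (c) holds. This is the condition of SSR22.

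In Figure~\ref{fig:ex}(a), $\Ob(\emptyset)=\emptyset$ and $\Ob^+=\{V_2\}$. The only candidate for an obstruction is $Y\leftrightarrow V_2\leftrightarrow V_1$, and $\{V_1,V_2\}$ is not extendable. Hence $\{V_2\}$ is optimal. Figure~\ref{fig:ex}(b) is the standard example without an optimal set (HPM22; SSR22). Here $\Ob^+=\emptyset$, the edge $Y\leftrightarrow V_2$ is an obstruction, and the admissible sets are $\emptyset$ and $\{V_1,V_2\}$.

\section{The Complexity of Optimal Adjustment}
\label{sec:complexity}

Condition (d) of Theorem~\ref{thm:exist} involves a search over paths, and one would like to replace it by a test that runs in polynomial time. Unless $\mathrm P=\mathrm{NP}$, no such test exists. The difficulty lies entirely in certifying optimality, and it is governed by the number $h$ of hidden nodes that are not forbidden. The proof is in Appendix~\ref{app:complexity}.

\begin{theorem}\label{thm:complexity}
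Let $s=|\V|+|\Eb|$.
\begin{enumerate}
\item[(a)] Extendability of $\Sb$ can be tested, and $\Ob(\Sb)$ and $\Ob^+(\Sb)$ can be computed, in time $O(s)$. Dominance between two given sets can be tested in time $O(|\Y|s)$.
\item[(b)] Deciding whether an optimal set exists is coNP-complete. This remains so for a single treatment and outcome, $\Lb=\emptyset$, and no covariate that is a descendant of the treatment.
\item[(c)] The existence of an optimal set can be decided in time $O(2^hs)$. Under the exponential time hypothesis, it cannot be decided in time $2^{o(h)}s^{O(1)}$.
\end{enumerate}
\end{theorem}

The hardness result need not concern an analyst who only wants to choose a set. The set $\Ob^+$ is found in linear time, is always admissible, and is optimal whenever an optimal set exists. Likewise, any proposed valid set $\Z$ can be replaced in linear time by the admissible set $\Ob^+(\Z)$, with no loss of efficiency under any distribution.

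\section{Conclusions}

We have determined what a causal graph with hidden variables implies about the ordering of adjustment sets by asymptotic variance. The order is described by d-separations, and it is the same for least squares and for non-parametric estimators. Its best elements are obtained from Markov blankets of the outcomes in the forbidden projection. An optimal set exists precisely when there is no obstruction, and this cannot in general be checked in polynomial time unless $\mathrm P=\mathrm{NP}$.

Our results concern population average effects and time-independent adjustment. They do not cover time-dependent adjustment sets, for which RS20 showed that optimality can fail even without hidden variables. Nor do they cover the effect on the treated, for which Proposition~\ref{prop:known} itself fails \citep{Okubo}. Complete comparison criteria for these problems would be of interest.

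\appendix

\section{Terminology}
\label{app:terms}

\textbf{Families and moral graphs.} We write $\pa$, $\an$ and $\de$ for parents, ancestors and descendants. Every node is its own ancestor and descendant. The \emph{family} of a node $V$ in a DAG $\HH$ is $\fa(V)=\{V\}\cup\pa(V)$. The \emph{moral graph} $\MM_{\HH}(\Sb)$ is the undirected graph on $\an(\Sb,\HH)$ in which two nodes are adjacent if they both lie in the family of some node of $\an(\Sb,\HH)$. We write $\MM$ for $\MM_{\D'}$. A set \emph{meets} a path if it contains one of its nodes, endpoints included; otherwise the path \emph{avoids} the set. The graph $\HH-\Sb$ is obtained by deleting the nodes in $\Sb$.

\textbf{Separation.} We use the following standard facts.
\begin{enumerate}
\item[(S1)] $\A\perp_{\HH}\B\mid\Z$ if and only if $\Z$ meets every path from $\A$ to $\B$ in $\MM_{\HH}(\A\cup\B\cup\Z)$ \citep{Lauritzen}. It is sufficient that $\Z$ does so in a larger moral graph $\MM_{\HH}(\Sb)$, where $\an(\Sb,\HH)\supseteq\A\cup\B\cup\Z$.
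\item[(S2)] For disjoint sets, the statement $\A\perp\B\cup\B'\mid\Z$ is equivalent to each of the following \citep{Pearl}:
\begin{itemize}
\item $\A\perp\B\mid\Z$ and $\A\perp\B'\mid\Z$;
\item $\A\perp\B\mid\Z$ and $\A\perp\B'\mid\Z\cup\B$;
\item $\A\perp\B\mid\Z\cup\B'$ and $\A\perp\B'\mid\Z\cup\B$.
\end{itemize}
Moreover, if $\A\perp\B\mid\Z$ and $\A\perp\B\mid\Z\cup\{V\}$, then $\A\perp V\mid\Z$ or $\B\perp V\mid\Z$ (weak transitivity).
\end{enumerate}

\textbf{The graphs $\D$ and $\D'$.} The deleted edges lead from $\X$ into $\F$, and $\F$ is closed under taking descendants and disjoint from $\X\cup\C$. So no node of $\F$ is an ancestor of $\X\cup\C$. Also, a set containing $\X$ has the same ancestors in $\D$ and $\D'$, and its two moral graphs differ only in edges at $\X$. With (S1), this gives:
\begin{enumerate}
\item[(S3)] $\D$ and $\D'$ agree on the moral graphs of subsets of $\X\cup\C$, on the d-separations among such subsets, and on all d-separations whose conditioning set contains $\X$.
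\end{enumerate}

\textbf{Latent projection.} The projection of a DAG onto a node set has an edge $A\to B$ if the DAG has a directed path from $A$ to $B$ whose intermediate nodes are all projected out. It has an edge $A\leftrightarrow B$ if the DAG has a path $A\leftarrow\dots\to B$ without colliders whose intermediate nodes are all projected out. Projection preserves ancestral relations and separations among the remaining nodes (see WHMD20, Section~3). A \emph{collider path} is a path all of whose intermediate nodes are colliders; a single edge qualifies. For a set $\W$ that contains all its ancestors in $\G$, the \emph{augmented graph} on $\W$ joins two nodes if a collider path inside $\W$ connects them. By \citet{Richardson}:
\begin{enumerate}
\item[(S4)] For subsets of $\X\cup\Y\cup\C$, statement (S1) for $\D'$ remains true with the augmented graph on $\an(\Sb,\G)$ in place of $\MM(\Sb)$.
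\end{enumerate}

\section{Proofs for Section \ref{sec:compare}}
\label{app:compare}

The proof of Theorem~\ref{thm:compare} uses three lemmas, which are stated and proved after it.

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
Consider the following conditions.
\begin{enumerate}
\item[(PX)] $\Z_2$ meets every path from $\X$ to $\Z_1$ in $\MM(\X\cup\Z_1)$.
\item[(PY)] For every $Y\in\Y$, $\Z_1$ meets every path from $Y$ to $\Z_2$ in $\MM(\X\cup\{Y\}\cup\Z_2)$.
\end{enumerate}

\emph{Step 1: (c) is equivalent to (PX) and (PY).} By (S3) we may read (c) in $\D'$. If (PX) and (PY) hold, then (S1) gives (c) with the sets $\B$ and $\A_Y$ named in the theorem. Conversely, assume (c). Then (PX) holds because $\MM(\X\cup\Z_1)$ is a subgraph of $\MM(\X\cup\Z_1\cup\B)$. Take a path as in (PY) and cut it at its first node in $\Z_2$. The resulting path avoids $\X$, since $\Z_2$ is valid. It lies in $\MM(\X\cup\{Y\}\cup\Z_2\cup\A_Y)$, so it is met by $\X\cup\A_Y$, and hence by $\Z_1$.

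\emph{Step 2: (PX) and (PY) imply (d).} Fix $Y\in\Y$, and put
\[\MM_1=\MM(\X\cup\Y\cup\Z_1),\qquad \MM_2=\MM(\X\cup\{Y\}\cup\Z_2).\]
Let $\R_1$ be the set of nodes connected to $\X$ in $\MM_1-\Z_1$, and let $\R_2$ be the set of nodes connected to $Y$ in $\MM_2-\Z_2$. Define
\[\M=(\Z_1\cap\Z_2)\cup(\Z_2\cap\R_1)\cup(\Z_1\cap\R_2).\]
Then $\Lb\subseteq\M\subseteq\Z_1\cup\Z_2$, and all nodes of $\M$ belong to both $\MM_1$ and $\MM_2$.

Take a path from $\X$ to $\Z_1$ in $\MM_1$ and cut it at its first node in $\Z_1$. By Lemma~\ref{lem:local} it lies in $\MM(\X\cup\Z_1)$, so by (PX) it contains a node of $\Z_2$. That node is in $\R_1$ or is the last node, and in both cases it is in $\M$. Thus $\M$ meets every path from $\X$ to $\Z_1$ in $\MM_1$, which gives $\X\perp_{\D'}\Z_1\mid\M$. Every path from $\X$ to $\Y$ in $\MM_1$ passes through $\Z_1$, so it too is met by $\M$. Hence $\M\in\ZZ$. Next, $\M\setminus\Z_1\subseteq\R_1$, and $\Z_1$ separates $\R_1$ from $Y$ in $\MM_1$. So $Y\perp_{\D'}\M\mid\X\cup\Z_1$.

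Now take a path from $Y$ to $\Z_2$ in $\MM_2$ and cut it at its first node in $\Z_2$. By (PY) it contains a node of $\Z_1$. That node is in $\R_2$ or is the last node, so it is in $\M$. Thus $Y\perp_{\D'}\Z_2\mid\X\cup\M$. Finally, $\M\setminus\Z_2\subseteq\R_2$, and $\Z_2$ separates $\R_2$ from $\X$ in $\MM_2$. So $\X\perp_{\D'}\M\mid\Z_2$. By (S3), these four separations are the ones required in (d).

\emph{Step 3: (d) implies (a) and (b).} Apply Proposition~\ref{prop:known} twice for each $Y$.

\emph{Step 4: if (PY) fails, the ratios are unbounded.} Take a path from some $Y$ to $\Z_2$ in $\MM(\X\cup\{Y\}\cup\Z_2)$ that avoids $\Z_1$, and cut it at its first node in $\Z_2$. By Lemma~\ref{lem:local} it lies in $\MM_{\D-\X}(\{Y\}\cup\Z_2)$, since $\D'-\X=\D-\X$. Lemma~\ref{lem:gauss} gives Gaussian linear models on $\D-\X$ in which $\Var(Y\mid\Z_1)/\Var(Y\mid\Z_2)$ is arbitrarily large. Let the treatments be independent of each other and of all other nodes. If they are standard normal, \eqref{eq:lin} equals $\Var(Y\mid\Z)$. If each $X_i$ is uniform on $\mathcal X_i$, \eqref{eq:np} equals $2\prod_i|\mathcal X_i|\cdot\Var(Y\mid\Z)$. Both ratios are therefore unbounded.

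\emph{Step 5: if (PX) fails, the ratios are unbounded.} There is a path from $\X$ to $\Z_1$ in $\MM_{\D}(\X\cup\Z_1)$ that avoids $\Z_2$. After shortening it, its first node $X_i$ is its only node in $\X$. Apply Lemma~\ref{lem:gauss} to $\D$ with $T=X_i$, $\A=\Z_2\cup\X_{-i}$ and $\B=\Z_1\cup\X_{-i}$. No outcome is an ancestor of $\X\cup\Z_1$, so each outcome is an independent standard normal variable in the resulting models. Then \eqref{eq:lin} equals $1/\Var(X_i\mid\X_{-i},\Z)$, and the ratio for $\Z_1$ over $\Z_2$ is arbitrarily large. The non-parametric case is Lemma~\ref{lem:np}.

Steps 4 and 5 show that each of (a) and (b) implies (PX) and (PY), which completes the proof.
\end{proof}

\begin{lemma}\label{lem:local}
Let $\T$, $\B$ and $\Sb$ be disjoint node sets in a DAG $\HH$ with $\T\perp_{\HH}\Sb\mid\B$. Let $p$ be a path in $\MM_{\HH}(\T\cup\B\cup\Sb)$ that starts in $\T$ and has no node in $\B$, except possibly its last. Then $p$ is a path in $\MM_{\HH-\Sb}(\T\cup\B)$.
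\end{lemma}

\begin{proof}
By (S1), $p$ avoids $\Sb$. Let $u,v$ be consecutive nodes on $p$, with $u$ first, and choose $c\in\an(\T\cup\B\cup\Sb,\HH)$ with $u,v\in\fa(c)$. Follow a directed path from $c$ until it first reaches $\T\cup\B\cup\Sb$. Suppose that it ends in $\Sb$. Since $u=c$ or $u\to c$, this path and the part of $p$ up to $u$ would connect $\T$ to $\Sb$ in the moral graph while avoiding $\B$, contrary to (S1). So it ends in $\T\cup\B$ and avoids $\Sb$. Hence $c\in\an(\T\cup\B,\HH-\Sb)$, and $u$ and $v$ are adjacent in $\MM_{\HH-\Sb}(\T\cup\B)$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $T$ be a node of a DAG $\HH$, and let $\A$ and $\B$ be node sets not containing $T$. Suppose that $\MM_{\HH}(\{T\}\cup\B)$ contains a path from $T$ to $\B$ that avoids $\A$. Then $\Var(T\mid\A)/\Var(T\mid\B)$ is unbounded over the Gaussian linear models compatible with $\HH$. The models can be chosen so that each node outside $\an(\{T\}\cup\B,\HH)$ is standard normal and independent of all other nodes.
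\end{lemma}

\begin{proof}
Let $\W=\an(\{T\}\cup\B,\HH)$, and treat the nodes outside $\W$ as stated. Let the path be $T=v_0,v_1,\dots,v_m$, and choose $c_j\in\W$ with $v_{j-1},v_j\in\fa(c_j)$. Each $u\in\W\setminus(\{T\}\cup\B)$ has a child in $\W$; choose one and call it $c(u)$. With $e_u$ denoting the unit vectors of $\mathbb R^{\W}$, define for $0<t<1$
\[\Gamma_0=\sum_{j=1}^m e_{c_j}(e_{v_{j-1}}-e_{v_j})^{\top},\qquad
\Gamma_1=I-\sum_{u\in\W\setminus(\{T\}\cup\B)}e_{c(u)}e_u^{\top},\qquad \Gamma=\Gamma_0+t\Gamma_1 .\]
Row $c$ of $\Gamma$ is supported on $\fa(c)$. Each diagonal entry is an integer plus $t$, so it is non-zero. Hence the equations $\Gamma\W=\eta$, with $\eta\sim\mathcal N(0,I)$, define a Gaussian linear model compatible with $\HH$ with positive error variances.

Summing the rows of $\Gamma$ gives
\[\sum_{c\in\W}\eta_c=(1+t)\,T-v_m+t\sum_{b\in\B}b .\]
Since $v_m\in\B$, it follows that $\Var(T\mid\B)\le|\W|$.

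Let $z=\sum_{j=0}^m e_{v_j}$, so that $\Gamma_0z=0$. The residual of $T$ given $\A$ has the form $w^{\top}\W$, where $w_T=1$ and $w$ is supported on $\{T\}\cup\A$. As the path avoids $\A$, we have $w^{\top}z=1$. By the Cauchy--Schwarz inequality,
\[\Var(T\mid\A)=\|\Gamma^{-\top}w\|^2\ \ge\ \frac{(w^{\top}z)^2}{\|\Gamma z\|^2}=\frac{1}{t^2\|\Gamma_1z\|^2}.\]
Now let $t\to0$.
\end{proof}

The next lemma needs a separate argument because the treatments are discrete and the adjustment sets may contain their descendants. The idea is to make the treatment value $\x$ rare, with a log-probability that is close to a linear function of Gaussian variables.

\begin{lemma}\label{lem:np}
If (PX) fails, then for any $\x\ne\x'$ and any $Y\in\Y$, the ratio of \eqref{eq:np} for $\Z_1$ to \eqref{eq:np} for $\Z_2$ is unbounded over the non-parametric models.
\end{lemma}

\begin{proof}
Let $\X=\{X_1,\dots,X_k\}$ and $\W=\an(\X\cup\Z_1,\D)$. Each node outside $\W$, and in particular each outcome, will be standard normal and independent of all other nodes. Such nodes can be dropped from any conditioning set, and \eqref{eq:np} becomes $\E[1/\pi_{\x}(\Z)]+\E[1/\pi_{\x'}(\Z)]$.

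\emph{An auxiliary Gaussian model.} Form a DAG $\HH$ from the subgraph of $\D$ induced by $\W\setminus\X$ as follows. Add a node $T$, with an edge $u\to T$ for each $u\in\pa(\X,\D)\setminus\X$. For each $c\in\W\setminus\X$ that has a parent in $\X$, add a parentless node $\zeta_c$ with edges $\zeta_c\to c$ and $\zeta_c\to T$. Every node of $\HH$ is an ancestor of $\{T\}\cup\Z_1$.

As (PX) fails, $\MM_{\D}(\X\cup\Z_1)$ contains a path $v_0,\dots,v_m$ from $\X$ to $\Z_1$ that avoids $\Z_2$ and has only $v_0$ in $\X$. Choose $c_j\in\W$ with $v_{j-1},v_j\in\fa(c_j)$. For $j\ge2$, the nodes $v_{j-1}$ and $v_j$ lie in a common family of $\HH$: that of $T$ if $c_j\in\X$, and that of $c_j$ otherwise. If $c_1\in\X$, then $v_1$ is a parent of $T$. If $c_1\notin\X$, then $c_1$ is a child of $v_0$, and $T,\zeta_{c_1},v_1$ is a path in the moral graph of $\HH$. In both cases $\MM_{\HH}(\{T\}\cup\Z_1)$ contains a path from $T$ to $\Z_1$ that avoids $\Z_2$.

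By Lemma~\ref{lem:gauss}, there is a centred Gaussian linear model $P_0$ on $\HH$ with $\Var_0(T\mid\Z_2)>\Var_0(T\mid\Z_1)$. Subtracting from $T$ its error term, which is independent of all other nodes, leaves
\[S=\sum_{i=1}^k a_i+\sum_c\gamma_c\zeta_c ,\]
where the $\gamma_c$ are constants and $a_i$ is a linear function of $\pa(X_i,\D)\setminus\X$. We have
\[\delta:=\Var_0(S\mid\Z_2)-\Var_0(S\mid\Z_1)>0 .\]

\emph{A model compatible with $\D$.} Fix $\kappa>0$, $n>1$ and $0<\theta<1/(2n)$, and let $\phi(r)=\min\{n,\max\{1/n,e^{\kappa r}\}\}$. For each node $\zeta_c$, choose a treatment $X_{i(c)}$ that is a parent of $c$. Generate the variables in a topological order of $\D$ as follows.
\begin{itemize}
\item $X_i$ equals $x_i$ with probability $\theta\phi(a_i)$, and is otherwise uniform on $\mathcal X_i\setminus\{x_i\}$.
\item $\zeta_c$ is drawn just before $c$. If $X_{i(c)}\ne x_{i(c)}$, it has its $P_0$-distribution. Otherwise this distribution is reweighted by $\phi(\gamma_c\zeta_c)/\E_0\phi(\gamma_c\zeta_c)$.
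\item Each node of $\W\setminus\X$ follows its equation under $P_0$.
\end{itemize}
Since $\zeta_c$ depends only on a parent of $c$ and affects only $c$, the distribution of $\V$ is compatible with $\D$.

Let $\omega$ collect the variables of $\HH$ other than $T$. The pair $(\omega,\X)$ has a density $q_{\xi}(\omega)$ with respect to the product of $P_0$ and counting measure on the treatment values $\xi$. This density is the product of the $k$ treatment probabilities and of the reweighting factors that apply at $\xi$. It is bounded above and bounded away from zero, so the positivity requirement holds. With $\bar q=\sum_\xi q_\xi$,
\[\E\left[\frac1{\pi_\xi(\Z)}\right]=\E_0\left[\frac{\E_0(\bar q\mid\Z)^2}{\E_0(q_\xi\mid\Z)}\right].\]

\emph{Three limits.} Put $\rho_n=\prod_i\phi(a_i)\prod_c\phi(\gamma_c\zeta_c)$ and $\nu_n=\prod_c\E_0\phi(\gamma_c\zeta_c)$. Then $q_{\x}=\theta^k\rho_n/\nu_n$. For fixed $\kappa$ and $n$, the density $q_{\x'}$ is at least a positive constant times $\theta^{k-1}$, and $\bar q\to1$ uniformly as $\theta\to0$. Hence
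\[\lim_{\theta\to0}\ \theta^k\avar(\hat\Delta_{y\x\x'.\mathbf z})=\nu_n\,\E_0\big[1/\E_0(\rho_n\mid\Z)\big].\]
The factor $\nu_n$ cancels in the ratio of interest.

Next let $n\to\infty$. Then $\rho_n\to e^{\kappa S}$. Both $\rho_n$ and $1/\rho_n$ are bounded by the integrable variable $g=\exp\{\kappa\sum_i|a_i|+\kappa\sum_c|\gamma_c\zeta_c|\}$, and Jensen's inequality gives $1/\E_0(\rho_n\mid\Z)\le\E_0(g\mid\Z)$. By dominated convergence and Gaussianity,
\[\E_0\big[1/\E_0(\rho_n\mid\Z)\big]\ \to\ \E_0\big[1/\E_0(e^{\kappa S}\mid\Z)\big]=\exp\big\{\tfrac12\kappa^2\Var_0(S)-\kappa^2\Var_0(S\mid\Z)\big\}.\]
The variance ratio for $\Z_1$ over $\Z_2$ therefore comes arbitrarily close to $e^{\kappa^2\delta}$. Finally, let $\kappa\to\infty$.
\end{proof}

\section{Proofs for Section \ref{sec:optimal}}
\label{app:optimal}

In $\G$, every child of an outcome is an outcome. Consider a collider path inside $\W(\Sb)$ from $\Y$ to a node outside $\Y$, and keep only the part from its last node in $\Y$. This part consists of bi-directed edges, except that its last edge may be a directed edge pointing towards $\Y$. Conversely, every path of that shape is a collider path. We obtain:
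\begin{enumerate}
\item[(M)] $\mb(\Sb)$ is the set of nodes outside $\Y$ that are adjacent to $\Y$ in the augmented graph on $\W(\Sb)$. Each of them is joined to some $Y\in\Y$ by a collider path whose intermediate nodes lie in $\dis(\Sb)\setminus\Y\subseteq\mb(\Sb)$.
\end{enumerate}
Note also that $\mb(\Sb)$ increases with $\Sb$. For $\Z\in\ZZ$ we write $\Z^+=\{V\in\C:\X\perp_{\D}V\mid\Z\}$, so that $\Ob^+(\Sb)=\Ob(\Sb)^+$. We use (S3) to pass between $\D$ and $\D'$ without further comment. Lemmas~\ref{lem:plus} and~\ref{lem:blanket} are at the end of this appendix.

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Suppose $\Sb\subseteq\Z\in\ZZ$. By \eqref{eq:valid} and (S4), no treatment is adjacent to $\Y$ in the augmented graph on $\W(\Z)$. By (M), $\mb(\Z)$ is disjoint from $\X$, and so is its subset $\mb(\Sb)$. Conversely, suppose $\mb(\Sb)\cap\X=\emptyset$. By (M) and (S4), every $\Z$ with $\Lb\cup\mb(\Sb)\subseteq\Z\subseteq\C\cap\W(\Sb)$ is in $\ZZ$. The upper end of this range contains $\Sb$, and the lower end is $\Ob(\Sb)$. Lemma~\ref{lem:plus} gives $\Ob^+(\Sb)\in\ZZ$.
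\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
The set $\Ob^+(\Z)$ dominates $\Ob(\Z)$ by Lemma~\ref{lem:plus}, and $\Ob(\Z)$ dominates $\Z$ by Lemma~\ref{lem:blanket}(a). Now let $\Sb$ be extendable and suppose that $\Z$ dominates $\Ob^+(\Sb)$. Then $\Z$ dominates $\Ob(\Sb)$, so $\Ob(\Sb)\subseteq\Z\subseteq\Ob^+(\Sb)$ by Lemma~\ref{lem:blanket}(b). By Lemma~\ref{lem:plus}, $\Ob^+(\Sb)$ equals $\Z^+$ and therefore dominates $\Z$. So $\Ob^+(\Sb)$ is admissible. The last claim follows from these two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
\emph{(a) is equivalent to (b).} An optimal set dominates the admissible set $\Ob^+$, so it is equivalent to $\Ob^+$. The converse is trivial.

\emph{(b) is equivalent to (c).} If $\Ob^+$ is optimal, it dominates every $\Ob(\Sb)$, and so contains it by Lemma~\ref{lem:blanket}(b). Conversely, assume (c) and let $\Z\in\ZZ$. Then $\Ob(\emptyset)\subseteq\Ob(\Z)\subseteq\Ob^+$, so $\Ob^+(\Z)=\Ob^+$ by Lemma~\ref{lem:plus}. This set dominates $\Z$ by Theorem~\ref{thm:admissible}.

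\emph{(c) implies (d).} For an obstruction, the set $\Sb=\{V_1,\dots,V_k\}$ is extendable and $V_k\in\Ob(\Sb)\setminus\Ob^+$.

\emph{(d) implies (c).} Let $\Sb$ be extendable. Every node of $\dis(\Sb)\setminus\Y$ is the end of a bi-directed path from an outcome whose other nodes lie in $\Ob(\Sb)$. These nodes form an extendable set, since $\Ob(\Sb)\in\ZZ$. As there is no obstruction, $\dis(\Sb)\setminus\Y\subseteq\Ob^+$. Clearly $\Lb\subseteq\Ob^+$.

It remains to consider $V\in\mb(\Sb)\setminus\dis(\Sb)$. There is a path $Y\leftrightarrow V_1\leftrightarrow\dots\leftrightarrow V_k\leftarrow V$ with $k\ge0$ and all $V_i\in\dis(\Sb)\setminus\Y$. If all $V_i$ are in $\Ob(\emptyset)$, the path lies inside $\W(\emptyset)$, and so $V\in\Ob(\emptyset)\subseteq\Ob^+$. Otherwise let $j$ be the largest index with $V_j\notin\Ob(\emptyset)$. Consider the augmented graph on $\an(\X\cup\Ob(\emptyset)\cup\{V_j\},\G)$. It contains $V_j,\dots,V_k$ and $V$, so $V$ is adjacent to $V_j$ in it. Since $V_j\in\Ob^+$, the set $\Ob(\emptyset)$ meets every path from $\X$ to $V_j$ in this graph. As $V_j\notin\Ob(\emptyset)$, it also meets every path from $\X$ to $V$. Hence $V\in\Ob^+$.

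\emph{The optimal sets.} Assume (a)--(d). An optimal $\Z$ dominates both $\Ob(\Ob^+)$ and $\Ob(\emptyset)$, so $\Ob(\Ob^+)\subseteq\Z\subseteq\Ob^+$ by Lemma~\ref{lem:blanket}(b). Conversely, let $\Z$ lie in this range. We showed above that $\Ob(\Ob^+)^+=\Ob^+$. So by Lemma~\ref{lem:plus}, $\Z$ is in $\ZZ$ and dominates $\Ob(\Ob^+)$, which dominates $\Ob^+$ by Lemma~\ref{lem:blanket}(a).

If no optimal set exists, every $\Z\in\ZZ$ fails to dominate some member of $\ZZ$, and the last statement of Theorem~\ref{thm:compare} applies.
\end{proof}

\begin{lemma}\label{lem:plus}
Let $\Z\in\ZZ$ and $\Z\subseteq\Z'\subseteq\Z^+$. Then $\Z'\in\ZZ$, $\Z'$ dominates $\Z$, and $(\Z')^+=\Z^+$.
\end{lemma}

\begin{proof}
By (S2), $\X\perp_{\D'}\Y\cup\Z'\mid\Z$, and so $\X\perp_{\D'}\Y\mid\Z'$. Thus $\Z'\in\ZZ$. The pair $(\Z',\Z)$ satisfies \eqref{eq:hpm} for every $Y$, which gives dominance. Finally, let $V\in\C\setminus\Z'$. Given $\X\perp\Z'\mid\Z$, (S2) shows that $\X\perp V\mid\Z$ and $\X\perp V\mid\Z'$ are both equivalent to $\X\perp\Z'\cup\{V\}\mid\Z$.
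\end{proof}

\begin{lemma}\label{lem:blanket}
Let $\Z\in\ZZ$ and let $\Sb$ be extendable.
\begin{enumerate}
\item[(a)] $\Ob(\Z)$ dominates $\Z$.
\item[(b)] If $\Z$ dominates $\Ob(\Sb)$, then $\Ob(\Sb)\subseteq\Z\subseteq\Ob^+(\Sb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work in the augmented graph on $\W(\Z)$. By (M), $\Ob(\Z)$ meets every path from $\Y$ to $\Z$, so $Y\perp\Z\mid\X\cup\Ob(\Z)$ for each $Y\in\Y$. Every node of $\Ob(\Z)\setminus\Z$ is adjacent to $\Y$. A path from $\X$ to such a node that avoids $\Z$ would extend to $\Y$, contradicting the validity of $\Z$. So $\X\perp\Ob(\Z)\mid\Z$, and the pair $(\Ob(\Z),\Z)$ satisfies \eqref{eq:hpm}.

(b) Take $\B\subseteq\Ob(\Sb)$ and $\A_Y\subseteq\Z$ from Theorem~\ref{thm:compare}(c). Let $V\in\mb(\Sb)$. By (M), $V$ is adjacent to some $Y\in\Y$ in every augmented graph that contains $Y$ and $\Ob(\Sb)$. By (S4), the separation $Y\perp\Ob(\Sb)\mid\X\cup\A_Y$ forces $V\in\A_Y\subseteq\Z$. Since $\Lb\subseteq\Z$, we obtain $\Ob(\Sb)\subseteq\Z$. Now $\X\perp\Z\mid\B$ with $\B\subseteq\Ob(\Sb)\subseteq\Z$, so (S2) gives $\X\perp\Z\mid\Ob(\Sb)$. That is, $\Z\subseteq\Ob^+(\Sb)$.
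\end{proof}

\section{Proof for Section \ref{sec:complexity}}
\label{app:complexity}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}]
\emph{(a)} The graph $\D'$, ancestor sets, and the set of nodes d-connected to a given set can all be found in time $O(s)$ \citep{Zander}. With the explicit choice of $\B$ and $\A_Y$ in Theorem~\ref{thm:compare}, this gives the test for dominance. It also yields $\Ob^+(\Sb)$ from $\Ob(\Sb)$.

It remains to compute $\mb(\Sb)$. By (M) and (S4), a node $V\in\W(\Sb)\setminus\Y$ is in $\mb(\Sb)$ if and only if the other nodes of $\W(\Sb)\setminus\Y$ do not separate it from $\Y$. By (S1), this means that $\MM(\X\cup\Y\cup\Lb\cup\Sb)$ has a path from $\Y$ to $V$ with no intermediate node in $\X\cup\C$. All such $V$ are found by one search in the bipartite graph that links each family to its members, and this graph has at most $s$ edges.

\emph{(b)} By Theorem~\ref{thm:exist}, non-existence is certified by an extendable $\Sb$ with $\Ob(\Sb)\not\subseteq\Ob^+$. This can be checked by (a), so the problem is in coNP.

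For hardness we reduce from 3-SAT, adapting the reduction of \citet{Gabow} for paths that avoid forbidden pairs. Take a formula with $n$ variables and $m\ge1$ clauses. The measured covariates are $A$, $B$, two nodes $P_i$ and $Q_i$ for each variable, and a node $V_{jl}$ for the $l$-th literal of the $j$-th clause. The directed edges are $X\to Y$, $A\to B$, and
\[P_i\to V_{jl}\ \text{ if that literal is variable } i,\qquad Q_i\to V_{jl}\ \text{ if it is the negation of variable } i.\]
The bi-directed edges are, for all indices in range,
\[Y\leftrightarrow P_i\leftrightarrow Q_i\leftrightarrow A\leftrightarrow X,\qquad Y\leftrightarrow V_{1l},\qquad V_{jl}\leftrightarrow V_{j+1,l'},\qquad V_{ml}\leftrightarrow B .\]
Let $\D$ be the DAG in which each bi-directed edge is replaced by its own hidden common parent. Then $\G$ is the graph just described, without the edge $X\to Y$. The empty set is valid, $\Ob(\emptyset)=\emptyset$, and $\Ob^+=\C\setminus\{A,B\}$.

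An obstruction must therefore end in $A$ or $B$. It cannot contain $A$, because then $X$ would belong to $\dis(\Sb)$, where $\Sb$ is its set of covariates. So it runs from $Y$ to $B$ through literal nodes, and it visits every clause. For any such path, $\W(\Sb)$ contains $A$, as a parent of $B$. It also contains exactly those $P_i$ and $Q_i$ whose literals occur on the path. The node $X$ has no children in $\G$, so $X\in\mb(\Sb)$ if and only if $X\in\dis(\Sb)$. This happens if and only if $\W(\Sb)$ contains both $P_i$ and $Q_i$ for some $i$. By Proposition~\ref{prop:extend}, the path is an obstruction if and only if it contains no two complementary literals. Such a path exists if and only if the formula is satisfiable. Hence an optimal set exists if and only if the formula is unsatisfiable.

\emph{(c)} Let $\U=\V\setminus(\X\cup\F\cup\C)$, so that $|\U|=h$. For $\K\subseteq\U$, call a node \emph{$\K$-mixed} if its family in $\D'$ intersects both $\F\cup\K$ and $\X\cup(\U\setminus\K)$. Let $\W_{\K}$ be the set of nodes with no $\K$-mixed ancestor in $\D'$, and put $\Z_{\K}=\C\cap\W_{\K}$. Call $\K$ \emph{feasible} if $\X\cup\Y\cup\Lb\subseteq\W_{\K}$.

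If $\K$ is feasible, then $\Z_{\K}\in\ZZ$. Indeed, the nodes of $\MM(\W_{\K})$ outside $\Z_{\K}$ lie in $\F\cup\K$ or in $\X\cup(\U\setminus\K)$, and no edge joins these two parts. The first part contains $\Y$ and the second contains $\X$.

Conversely, every $\Z\in\ZZ$ is contained in $\Z_{\K}$ for some feasible $\K$. To see this, let $\W=\an(\X\cup\Y\cup\Z,\D')$, let $\R$ be the set of nodes connected to $\Y$ in $\MM(\W)-\C$, and put $\K=\R\cap\U$. Since $\Z$ is valid, $\R\cap\X=\emptyset$. Each node of $\F\cap\W$ has a directed path to $\Y$ inside $\F$, so $\F\cap\W\subseteq\R$. Hence $\R=\W\cap(\F\cup\K)$. The family of a node of $\W$ is a clique in $\MM(\W)$, so its members outside $\C$ are either all in $\R$ or all outside $\R$. Thus no node of $\W$ is $\K$-mixed, and $\W\subseteq\W_{\K}$.

Since $\Ob(\Sb)$ increases with $\Sb$, condition (c) of Theorem~\ref{thm:exist} holds if and only if $\Ob(\Z_{\K})\subseteq\Ob^+$ for all feasible $\K$. Each of the $2^h$ sets $\K$ is handled in time $O(s)$.

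For the lower bound, note that the reduction in (b) has $h=O(n+m)$. Under the exponential time hypothesis, 3-SAT cannot be solved in time $2^{o(n+m)}$ \citep{IPZ}.
\end{proof}

\section{Generalisation to Markov Equivalence Classes}
\label{app:classes}

Often the causal structure is only known up to a family $\mathfrak D$ of DAGs that share their d-separations among $\X\cup\Y\cup\N$. This is the case for the DAGs represented by a completed or maximally oriented partially directed acyclic graph, and by a maximal or partial ancestral graph without selection variables. A set is valid for $\mathfrak D$ if it is valid in every member, and dominance for $\mathfrak D$ means dominance in every member. Let $\C$ now be the set of nodes in $\N$ that are forbidden in no member.

\begin{proposition}
Suppose that $\Y\subseteq\de(\X,\D)$ for all $\D\in\mathfrak D$, and that some set $\Z_0$ with $\Lb\subseteq\Z_0\subseteq\C$ is valid for $\mathfrak D$. Then all members of $\mathfrak D$ have the same valid sets between $\Lb$ and $\C$, and the same dominance relation on them. Hence Theorems~\ref{thm:compare}, \ref{thm:admissible} and~\ref{thm:exist} hold for $\mathfrak D$, and can be applied in any one member with $\N$ replaced by $\C$.
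\end{proposition}

\begin{proof}
Let $\D_1,\D_2\in\mathfrak D$, and let $\Z$ with $\Lb\subseteq\Z\subseteq\C$ be valid in $\D_1$. Put $\Z^{\circ}=\C\cap\an(\X\cup\Y\cup\Lb,\D_1)$. Delete the nodes of $\Z\setminus\Z^{\circ}$ from $\Z$ one at a time, in reverse topological order, and then add the missing nodes of $\Z^{\circ}$ one at a time. By (S1), all sets along the way are valid in $\D_1$. Doing the same for $\Z_0$, we link $\Z_0$ to $\Z$ by a chain of sets valid in $\D_1$, in which neighbours have the form $\Sb$ and $\Sb\cup\{V\}$.

For such neighbours, (S2) applied in $\D_1'$ gives $\X\perp V\mid\Sb$ or $\Y\perp V\mid\X\cup\Sb$. By (S3) this separation holds in $\D_1$, hence in $\D_2$, and hence in $\D_2'$. In either case, (S2) shows that $\X\perp_{\D_2'}\Y\mid\Sb$ if and only if $\X\perp_{\D_2'}\Y\mid\Sb\cup\{V\}$. Validity in $\D_2$ thus propagates along the chain from $\Z_0$ to $\Z$.

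The dominance relations agree because condition (c) of Theorem~\ref{thm:compare} involves only d-separations among measured nodes.
\end{proof}

\end{document}
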